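\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\newcommand{\dg}{^\circ}

\title{Sliding $n$ congruent disks in fewer than $3n/2$ moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A move in a packing of congruent disks slides one disk along a curve without overlapping the others. Bereg, Dumitrescu and Pach showed in 2004 that $\frac32n+o(n)$ moves transform any packing of $n$ unlabeled congruent disks into any other, and that $\frac{16}{15}n-o(n)$ moves are sometimes needed.

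We show that the coefficient $\frac32$ is not optimal: $cn+o(n)$ moves always suffice, where $c=\frac{157}{105}<1.496$. The bound drops to $\frac{11}{8}n+o(n)$ when every line passes near only $o(n)$ of the disks.

Both results come from a property of packings that may be of independent interest. Take three cones of angle $60\dg$ with a common apex and with axes $120\dg$ apart. If each cone is to be emptied by translations along its axis, then no disk has to be moved for two different cones.
\end{abstract}

\section{Introduction}

All disks in this paper have diameter $1$ and are identified with their centers. A \emph{packing} is thus a finite set of points of the plane at pairwise distance at least $1$. A \emph{move} takes one point of a packing to a new position, along a continuous path that stays at distance at least $1$ from the other points.

Let $S$ and $T$ be two packings of size $n$. We call the points of $S$ \emph{starts} and the points of $T$ \emph{targets}. A start and a target may be arbitrarily close. We denote by $d(S,T)$ the minimum number of moves that transform $S$ into $T$. The disks are unlabeled, so any disk may end at any target. Since moves can be reversed, $d(S,T)=d(T,S)$.

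\subsection{Moves between packings}

One can always slide the disks far away from right to left and then bring them back, which gives $d(S,T)\le 2n$. Bereg, Dumitrescu and Pach~\cite{BDP} proved that $d(S,T)\le\frac32n+O(\sqrt{n\log n})$. They first empty a half-plane that contains half of the starts and at least half of the targets. After this, almost every other disk goes to a target in a single move. They also gave pairs of packings with $d(S,T)\ge\frac{16}{15}n-O(\sqrt n)$. In these examples, the starts form a cage around the targets, and the cage only opens after a linear number of moves.

These bounds are the ones recorded in the survey of Dumitrescu~\cite{Dum} and, later, by Halperin et al.~\cite{HKMS}. To our knowledge, neither has been improved. The upper bound has a natural explanation: if the targets are gathered at a center of symmetry of $S$, then every half-plane that reaches them contains about half of the starts. So the first question about the gap is whether this price can be forced.

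\begin{question}\label{q:main}
Are there packings $S$ and $T$ of size $n$ with $d(S,T)\ge\frac32n-o(n)$?
\end{question}

\paragraph{A bound for all packings.}
Our first result answers Question~\ref{q:main} negatively.

\begin{restatable}{theorem}{general}\label{thm:general}
Any two packings $S$ and $T$ of size $n$ satisfy $d(S,T)\le\frac{157}{105}n+O(n^{3/4})$. In particular, $d(S,T)\le1.496\,n$ when $n$ is large enough.
\end{restatable}

The proof replaces the first half-plane by a cone. Emptying a cone by translations along its axis forces us to remove disks outside the cone as well, and these may fill a whole half-plane. We show that this cannot happen in all directions at once. For three cones of angle $60\dg$ with a common apex and axes $120\dg$ apart, the three sets of disks to be removed are pairwise disjoint (Lemma~\ref{lem:disjoint}). One of them therefore has size at most $n/3$. We place the cones so that a cheap region contains many targets. Filling these targets then pays for enlarging the region to a half-plane.

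\paragraph{A stronger bound when few disks are aligned.}
The gain in Theorem~\ref{thm:general} is small because of one obstacle: a constant fraction of the disks may lie along the boundary of the emptied region. Without this obstacle, we save a quarter of the $n/2$ additional moves.

\begin{restatable}{theorem}{spread}\label{thm:spread}
Let $S$ and $T$ be packings of size $n$ such that every closed strip of width $2$ contains at most $m$ points of $S\cup T$. Then $d(S,T)\le\frac{11}{8}n+4m$.
\end{restatable}

For instance, $\frac{11}8n+o(n)$ moves suffice whenever $S$ and $T$ both have diameter $o(n)$. We do not improve the lower bound of~\cite{BDP}, so the optimal coefficient remains unknown. The disjointness lemma suggests the following next step.

\begin{question}
Do all packings $S$ and $T$ of size $n$ satisfy $d(S,T)\le\frac43n+o(n)$?
\end{question}

\subsection{Related work}

\paragraph{Other types of moves.}
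If every move has to follow a straight line, then $2n-1$ moves suffice~\cite{ABH} and $\lfloor5n/3\rfloor-1$ may be needed~\cite{DJ}. If a disk can be lifted out of the plane, then $n+o(n)$ moves suffice~\cite{BD}. C\u{a}linescu, Dumitrescu and Pach~\cite{CDP} studied the analogous problems for chips on graphs and grids. Inside a polygon with holes, even deciding whether a transformation exists is PSPACE-hard~\cite{ABB}.

\paragraph{Blocking orders and partitions.}
Disjoint convex sets in the plane can be translated to infinity one at a time in any given direction~\cite{GY}. D\'iaz-B\'a\~nez et al.~\cite{DHP} gave an algorithm that finds the direction in which a given set is uncovered with the fewest removals. Our three disjoint sets resemble the three regions of a vertex in a Schnyder wood~\cite{Sch}, a structure that Bonichon et al.~\cite{BGHI} related to cones of angle $60\dg$. Our placement of the cones is a relative of the six-partition theorem of Buck and Buck~\cite{BB}. The proofs below do not rely on these results.

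\paragraph{Organization of the paper.}
Section~\ref{sec:basic} reduces the problem to finding a cheap chain of intermediate positions. Section~\ref{sec:cones} explains how to empty the cones and where to place them. Theorems~\ref{thm:spread} and~\ref{thm:general} are proved, in this order, in Section~\ref{sec:upper}.

\section{Basic definitions and observations}\label{sec:basic}

For a region $W$ of the plane, we write $s(W)=|S\cap W|$ and $t(W)=|T\cap W|$. A point is \emph{free} for a finite set $X$ if it is at distance at least $1$ from every point of $X$. It is \emph{accessible} for $X$ if a path of free points joins it to infinity. Both properties are preserved when $X$ shrinks.

A set $F\subseteq S$ is \emph{removable} if it has an ordering $p_1,\dots,p_r$ in which each $p_i$ is accessible for $S\setminus\{p_1,\dots,p_i\}$. Such an ordering can still be followed after some starts have been removed, by skipping them. In particular, a union of removable sets is removable.

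Let $v$ be a unit vector. A start $q$ \emph{blocks} a start $p$ in direction $v$ if $(q-p)\cdot v>0$ and $q$ is at distance less than $1$ from the line $p+\mathbb Rv$. A set $F\subseteq S$ is \emph{$v$-closed} if it contains every start that blocks one of its elements in direction $v$. Translating the elements $p$ of $F$ in direction $v$, by decreasing value of $p\cdot v$, gives the following.

\begin{observation}\label{obs:closed}
Every $v$-closed set is removable. In particular, so is the set of starts in an open or closed half-plane.
\end{observation}

\subsection{Stages}

A \emph{stage} is a pair $(F,Y)$ such that:
\begin{itemize}
\item $F\subseteq S$ is removable and $Y=T\cap\conv Y$;
\item every point of $\conv Y$ is accessible for $S\setminus F$ and is at distance at least $2$ from $S\setminus F$.
\end{itemize}
One should think of $F$ as the vacated starts and of $Y$ as the filled targets. The distance $2$ leaves a corridor between the filled targets and the remaining starts. A \emph{chain} is a sequence of stages $(F_0,Y_0),\dots,(F_k,Y_k)$ from $(\emptyset,\emptyset)$ to $(S,T)$ with $F_i\subseteq F_{i+1}$ and $Y_i\subseteq Y_{i+1}$. The step from stage $i$ to stage $i+1$ has \emph{cost} $|F_{i+1}|-|Y_i|$, and the cost of the chain is the maximum cost of a step.

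The next lemma is a general form of the accounting used in~\cite{BDP}.

\begin{lemma}\label{lem:chain}
If there is a chain of cost $D$, then $d(S,T)\le n+D$.
\end{lemma}

\begin{proof}
Let $N_i$ be the set of points at distance at most $1$ from $\conv Y_i$. It is convex, and its points are accessible for $S\setminus F_i$. Its boundary is moreover free for $Y_i$. By rerouting paths along this boundary, we get:
\begin{itemize}
\item[$(*)$] if $X\subseteq S\setminus F_i$ and a point outside $\inte N_i$ is accessible for $X$, then it is accessible for $X\cup Y_i$.
\end{itemize}

We first go from $S$ to $T$ by deleting starts and adding targets one at a time, in such a way that each deleted or added point is accessible for the other points present. To go from stage $i$ to stage $i+1$, we begin by deleting $F_{i+1}\setminus F_i$. This is possible by $(*)$, since $F_{i+1}$ is removable. We then add the points of $Y_{i+1}\setminus Y_i$, which all lie outside $\conv Y_i$, by increasing distance from $\conv Y_i$ (from left to right if $Y_i=\emptyset$). When $y$ is added, the targets already present lie in a closed half-plane with $y$ on its boundary. Follow the outer normal of this half-plane from $y$ to the boundary of $N_{i+1}$. This segment is free for all the points present, and its end is accessible by $(*)$. So $y$ is accessible.

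Let $p_1,\dots,p_n$ and $y_1,\dots,y_n$ be the resulting orders of $S$ and $T$. The number of deletions never exceeds the number of additions by more than $D$, so $y_j$ is added before $p_{j+D}$ is deleted. We now reorder the operations. We delete $p_1,\dots,p_D$, then we delete $p_{j+D}$ and add $y_j$ for $j=1,\dots,n-D$, and finally we add the last $D$ targets. At each operation, the points present form a subset of those that were present at the same operation in the old order. So accessibility is preserved.

Take a large circle around $S\cup T$. Each deletion slides a disk to this circle from the inside, and each addition slides a disk from the circle to its target. Hence $p_{j+D}$ goes to $y_j$ in a single move, using an arc of the circle. The first $D$ disks are parked on a ray normal to the circle, outside it at distances $D,D-1,\dots,1$, and are taken back in the reverse order. This makes $2D+(n-D)$ moves.
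\end{proof}

A \emph{wedge} is a closed convex cone of angle in $(0\dg,180\dg]$, so half-planes are wedges. The \emph{depth} of a point in a region $W$ is its distance to the complement of $W$. For a wedge $W$, we denote by $W^*$ the set of points of depth at least $3$ in $W$. This set is convex and unbounded, which gives our first supply of stages.

\begin{observation}\label{obs:wedge}
Let $W$ be a wedge and $F$ be a removable set containing every start of depth at least $1$ in $W$. Then $(F,T\cap W^*)$ is a stage.
\end{observation}

\subsection{Sweeps}

A direction $u$ is \emph{$m$-thin} if every closed strip of width $2$ orthogonal to $u$ contains at most $m$ points of $S\cup T$. The following is a weak form of a result of Alon, Katchalski and Pulleyblank~\cite{AKP}. We include a proof since $S\cup T$ need not be a packing.

\begin{lemma}\label{lem:thin}
Some direction is $O(n^{3/4})$-thin.
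\end{lemma}

\begin{proof}
For a uniformly random unit vector $u$, two distinct points $p,q$ satisfy $|(p-q)\cdot u|\le2$ with probability at most $\min(1,2/|p-q|)$. By comparing areas, at most $2(2r+1)^2$ points of $S\cup T$ are within distance $r$ of $p$. So for fixed $p$ these probabilities sum to $O(\sqrt n)$, and for some $u$ there are only $O(n^{3/2})$ such pairs. A strip with $m$ points contributes $\binom m2$ of them.
\end{proof}

Let $0<h<\frac12$. We say that $T$ is \emph{$h$-concentrated} in direction $u$ if there are two disjoint closed half-planes with inner normals $u$ and $-u$, whose boundaries avoid $S\cup T$, and each of which satisfies $s-t>hn$. We define the same notion for $S$ by exchanging $s$ and $t$.

Suppose that $T$ is $h$-concentrated. Let $\Sigma$ be the closed strip between the two half-planes, and let $G$ be the union of $\Sigma$ with either one of them. As $|S|=|T|=n$, we have
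\begin{equation}\label{eq:strip}
t(\Sigma)>2hn+s(\Sigma),\qquad s(G)<(1-h)n,\qquad t(G)>2hn.
\end{equation}

\begin{lemma}\label{lem:sweep}
Let $u$ be $m$-thin. Then $d(S,T)\le(1+h)n+2m$, or one of $S$ and $T$ is $h$-concentrated in direction $u$.
\end{lemma}

\begin{proof}
Assume that every half-plane with inner normal $u$ satisfies $s-t\le hn$. Sweep the plane by such half-planes $H_0\subset H_1\subset\cdots$, with consecutive boundaries at distance $1$. The stages $(S\cap H_i,T\cap H_i^*)$ form a chain. Since $H_{i+1}\setminus H_i^*$ is a strip of width $4$, its cost is at most $hn+2m$, and Lemma~\ref{lem:chain} concludes. The same argument applies to $-u$.

Otherwise, there are half-planes with inner normals $u$ and $-u$ that both satisfy $s-t>hn$. We may assume that their boundaries are distinct and avoid $S\cup T$. If they are disjoint, then $T$ is $h$-concentrated. If not, the closures of their complements show that $S$ is $h$-concentrated.
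\end{proof}

\section{Emptying a cone}\label{sec:cones}

For a point $z$ and a unit vector $v$, let $C(z,v)$ be the wedge of angle $60\dg$ with apex $z$ and axis $v$. Let $R(z,v)$ be the smallest $v$-closed set containing all the starts of $C(z,v)\setminus\{z\}$. It is removable, and each of its elements $p$ satisfies $(p-z)\cdot v>0$.

\subsection{Three disjoint sets}

The following lemma is the heart of both theorems.

\begin{lemma}\label{lem:disjoint}
If $v$ and $v'$ make an angle of $120\dg$, then $R(z,v)\cap R(z,v')=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $v$ has direction $150\dg$ and $v'$ has direction $30\dg$. Suppose that the two sets share a start. Then two polygonal paths $P$ and $P'$ go from $z$ to this start, with the following properties. The first edge of $P$ goes to a start of $C(z,v)$, and each later edge goes from a start to a start that blocks it in direction $v$. The same holds for $P'$ and $v'$. The edges of $P$ have directions in $(60\dg,240\dg)$ and those of $P'$ have directions in $(-60\dg,120\dg)$, so both paths are simple. Their first edges have directions $\varphi\in[120\dg,180\dg]$ and $\varphi'\in[0\dg,60\dg]$.

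Let $y$ be the first point of $P$ after $z$ that lies on $P'$. The parts of $P$ and $P'$ between $z$ and $y$ form a simple polygon. Let $\theta\in(60\dg,240\dg)$ and $\theta'\in(-60\dg,120\dg)$ be the directions in which they arrive at $y$. The choice of $y$ gives $\theta\ne\theta'$.

Assume that $\theta>\theta'$, and walk around the polygon, forwards along $P'$ and backwards along $P$. The signed turns add up to $\theta'-\varphi'$ along $P'$ and to $\varphi-\theta$ along $P$. The turn at $y$ is $\theta-\theta'-180\dg$, and the turn at $z$ is $180\dg-\varphi+\varphi'$. The total is $0\dg$, whereas it is $\pm360\dg$ for a simple polygon. Therefore
\[60\dg<\theta<\theta'<120\dg.\]

In particular, neither path arrives at $y$ on its first edge. So $P$ arrives on an edge $aa'$ and $P'$ on an edge $bb'$, where $a,a',b,b'$ are starts and $a,b\ne y$. Put $\alpha=\theta-60\dg$, $\beta=120\dg-\theta'$ and $\gamma=\theta'-\theta$. These angles are positive and add up to $60\dg$. By the definition of blocking, the lengths $\ell=|a-a'|$ and $\ell'=|b-b'|$ satisfy
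\[1\le\ell<\frac1{\cos\alpha}<2,\qquad 1\le\ell'<\frac1{\cos\beta}<2.\]
Since $2\cos\alpha\cos\gamma=\cos(\alpha+\gamma)+\cos(\alpha-\gamma)>1$, we get $\ell<2\cos\gamma$, and likewise $\ell'<2\cos\gamma$. The lines $aa'$ and $bb'$ meet only at $y$, so there are two cases.

\smallskip\noindent\textbf{Case 1:} the starts $a,a',b,b'$ are distinct.\\
Some endpoint $c$ of $bb'$ satisfies $|c-y|<1$. Its distance to the line $aa'$ is less than $\sin\gamma$. So the points of this line at distance less than $1$ from $c$ form an interval of length more than $2\cos\gamma$. This interval contains $y$ but neither $a$ nor $a'$. Hence $\ell>2\cos\gamma$, a contradiction.

\smallskip\noindent\textbf{Case 2:} $a'=b'=y$ and $a\ne b$.\\
By symmetry, assume that $\ell'\le\ell$. We have $|a-b|^2=g(\ell')$ for the convex function $g(x)=\ell^2+x^2-2\ell x\cos\gamma$. On the one hand, $g(1)=1+\ell(\ell-2\cos\gamma)<1$. On the other hand, since $\sin\frac\alpha2\le\frac12$,
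\[2\sin\tfrac\gamma2<2\sin\left(30\dg-\tfrac\alpha2\right)=\cos\tfrac\alpha2-\sqrt3\sin\tfrac\alpha2\le1-2\sin^2\tfrac\alpha2=\cos\alpha,\]
and so $g(\ell)=(2\ell\sin\frac\gamma2)^2<1$. As $1\le\ell'\le\ell$, we obtain $|a-b|<1$, which is impossible in a packing.
\end{proof}

\subsection{Frames}

A \emph{frame} consists of a point $z$ and six unit vectors $v_0,\dots,v_5$, where $v_{j+1}$ is obtained by rotating $v_j$ by $60\dg$. Indices are taken modulo $6$. The \emph{sectors} $V_j=C(z,v_j)$ tile the plane. We write
\[W_j^\pm=V_j\cup V_{j\pm1},\qquad H_j=V_{j-1}\cup V_j\cup V_{j+1},\qquad R_j=R(z,v_j).\]
So $W_j^\pm$ is a wedge of angle $120\dg$ and $H_j$ is a half-plane (see Figure~\ref{fig:frame}). A cheap sector may contain no target, so we also need to empty one of its neighbors. Let $E_j^\pm$ be the union of $R_j$ and the set of starts of $V_{j\pm1}$ that have depth at least $1$ in $H_j$. Note that $E_j^\pm\subseteq\inte H_j$.

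\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[black!20] (0,0)--(60:2.4) arc (60:120:2.4)--cycle;
\fill[black!8] (0,0)--(120:2.4) arc (120:180:2.4)--cycle;
\foreach \a in {60,120,240,300} \draw (0,0)--(\a:2.6);
\draw[very thick] (-2.8,0)--(2.8,0);
\foreach \j in {0,...,5} \node at ({90+60*\j}:1.9) {$V_{\j}$};
\draw[->,thick] (0,0)--(90:1) node[above] {$v_0$};
\draw[->,thick] (0,0)--(210:1) node[below] {$v_2$};
\draw[->,thick] (0,0)--(330:1) node[below] {$v_4$};
\fill (0,0) circle (2pt);
\node at (0,-0.45) {$z$};
\end{tikzpicture}
\caption{A frame. The wedge $W_0^+$ is shaded, and $H_0$ lies above the thick line. The sets $R_0$, $R_2$ and $R_4$ leave in the directions of the three arrows.}
\label{fig:frame}
\end{figure}

\begin{corollary}\label{cor:count}
The sets $E_j^\pm$ are removable. Moreover, for every $j$:
\begin{itemize}
\item[(i)] $|R_j|+|R_{j+2}|+|R_{j-2}|\le n$;
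\item[(ii)] $|E_j^+|+|E_j^-|\le|R_j|+s(\inte H_j)$;
\item[(iii)] one of $E_j^+$, $E_j^-$, $R_{j+2}$ and $R_{j-2}$ has size at most $\frac14\left(n+s(\inte H_j)\right)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $z$ as the origin and let $v_j$ point upwards. A start of $V_{j-1}$ at height at least $1$ has abscissa at least $1/\sqrt3$. A start that blocks it has height more than $1$ and abscissa more than $1/\sqrt3-1>-1/\sqrt3$. It thus lies in $V_j\cup V_{j-1}$, and so in $E_j^-$. Hence $E_j^-$ is $v_j$-closed, and by symmetry so is $E_j^+$.

Item (i) follows from Lemma~\ref{lem:disjoint}. Item (ii) holds because $E_j^+\cap E_j^-=R_j$. Adding (i) and (ii) gives (iii).
\end{proof}

It remains to choose a frame whose sectors share the targets fairly.

\begin{lemma}\label{lem:frame}
For every non-empty finite set $A$ of points, there is a frame such that:
\begin{itemize}
\item[(i)] each wedge $W_j^\pm$ contains at least $|A|/4$ points of $A$;
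\item[(ii)] each of $V_2$ and $V_4$ contains at least $|A|/6$ points of $A$;
\item[(iii)] for even $j$, the interior of $H_j$ contains at most $|A|/2$ points of $A$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\varepsilon\le1$, let $\mu$ be the uniform probability measure on $A$ convolved with a Gaussian of variance $\varepsilon$. We first find a suitable frame for $\mu$.

Let $v_0$ have direction $\theta$. Consider the hexagonal norm $\|x\|_\theta=\max_j x\cdot v_j$ and the function $f_\theta(z)=\int\|p-z\|_\theta\,d\mu(p)$. This function is strictly convex. Indeed, $\mu$ has positive density, and for $z\ne z'$ the triangle inequality for $p-z$ and $p-z'$ is strict when $p$ is near the midpoint of $zz'$. So $f_\theta$ has a unique minimizer $z(\theta)$. It lies in a bounded set that depends neither on $\theta$ nor on $\varepsilon$, and by uniqueness it is continuous in $\theta$.

Take $z(\theta)$ as the apex, and put $\mu_j=\mu(V_j)$ and $w_j=\mu_j+\mu_{j+3}$. Thus $w_{j+3}=w_j$ and $w_0+w_1+w_2=1$. The gradient $-\sum_j\mu_jv_j$ of $f_\theta$ vanishes at $z(\theta)$. This means that $\mu_0-\mu_3$, $\mu_2-\mu_5$ and $\mu_4-\mu_1$ have a common value $\delta$. Therefore
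\begin{equation}\label{eq:masses}
\mu_j=\frac{w_j+(-1)^j\delta}2,\qquad \mu_j+\mu_{j+1}=\frac{1-w_{j+2}}2,\qquad \mu(H_j)=\frac{1-(-1)^j\delta}2 .
\end{equation}

For $j=0,1,2$, consider the set of angles $\theta$ for which $w_j$ is larger than the two other values. These three sets are open and disjoint, and adding $60\dg$ to $\theta$ permutes them cyclically. So they cannot cover the circle, and for some $\theta$ the two largest values are equal. Shift the indices so that $w_1=w_2\ge w_0$. A further shift by $3$ changes the sign of $\delta$, so we may also assume that $\delta\ge0$. Now all the $w_j$ are at most $\frac12$, and $w_2=w_4\ge\frac13$. By~\eqref{eq:masses}, the three items hold for $\mu$.

Finally, let $\varepsilon$ tend to $0$ along a sequence for which the frames converge. Lower bounds on closed wedges and upper bounds on open half-planes pass to the limit.
\end{proof}

\section{Upper bounds}\label{sec:upper}

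Both proofs follow the same plan. By Lemma~\ref{lem:sweep}, we may assume that most targets lie in a strip with few starts. We choose a frame with Lemma~\ref{lem:frame} and a cheap wedge with Corollary~\ref{cor:count}. We then enlarge the wedge in a few steps to a half-plane that contains the strip.

\subsection{Packings with few aligned disks}

\spread*

\begin{proof}
Put $h=\frac38$. Every direction is $m$-thin. So by Lemma~\ref{lem:sweep}, we may assume that in every direction one of $S$ and $T$ is $h$-concentrated.

\begin{claim}
Up to exchanging $S$ and $T$, the packing $T$ is $h$-concentrated in every direction.
\end{claim}

\begin{proof}
For each packing, the directions in which it is $h$-concentrated form an open set. Since the circle is connected, it suffices to show that no direction $u$ lies in both sets. Follow the value of $s-t$ on a growing half-plane with inner normal $u$. It begins and ends at $0$, and its total increase is at most $n$. If both packings were $h$-concentrated, it would take three values of alternating signs, each of absolute value more than $hn$. Its total increase would then exceed $3hn>n$.
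\end{proof}

Apply Lemma~\ref{lem:frame} to $T$. By~\eqref{eq:strip}, for each $j$ there is a half-plane $G_j$ with inner normal $v_j$ such that $s(G_j)<\frac58n$ and $t(G_j)>\frac34n$. Since $t(H_{j+3})\ge\frac14n$, the half-planes $G_j$ and $H_{j+3}$ intersect, and thus $H_j\subseteq G_j$. Note also that $t(W^*)\ge t(W)-4m$ for every wedge $W$.

\begin{claim}\label{cl:enough}
There is a chain of cost at most $\frac38n+4m$ if, for some $j$, one of the following holds:
\begin{itemize}
\item[(a)] $E_j^+$ or $E_j^-$ has size at most $\frac38n$;
\item[(b)] $|R_j|\le\frac38n$ and $t(V_j)\ge\frac18n$.
\end{itemize}
\end{claim}

\begin{proof}
Let $E$ be the smaller of $E_j^+$ and $E_j^-$, and let $W$ be the corresponding wedge $W_j^\pm$. By Observation~\ref{obs:wedge}, the sequence
\[(\emptyset,\emptyset),\quad(E,T\cap W^*),\quad(S\cap G_j,T\cap G_j^*),\quad(S,T)\]
is a chain. Its steps have costs at most $|E|$, $\frac58n-\frac14n+4m$ and $\frac14n+4m$. This settles (a).

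For (b), insert the stage $(R_j,T\cap V_j^*)$ after $(\emptyset,\emptyset)$. Corollary~\ref{cor:count}(ii) gives $|E|\le\frac12(\frac38n+\frac58n)=\frac12n$. So the two new steps have costs at most $\frac38n$ and $\frac12n-\frac18n+4m$.
\end{proof}

Call a sector \emph{rich} if it contains at least $\frac18n$ targets. By Lemma~\ref{lem:frame}(i), one of any two consecutive sectors is rich. If $V_j$, $V_{j+2}$ and $V_{j-2}$ are rich for some $j$, then one of them satisfies (b) by Corollary~\ref{cor:count}(i).

Otherwise, some even sector and some odd sector are not rich. They are not consecutive, so they are $V_j$ and $V_{j+3}$ for some $j$, and the four other sectors are rich. Up to replacing $j$ by $j+3$, we have $s(\inte H_j)\le\frac12n$. By Corollary~\ref{cor:count}(iii), one of $E_j^+$, $E_j^-$, $R_{j+2}$ and $R_{j-2}$ has size at most $\frac38n$, so (a) or (b) holds. In all cases, Claim~\ref{cl:enough} and Lemma~\ref{lem:chain} conclude.
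\end{proof}

\subsection{Targets near the boundary}

In general, a wedge $W$ may contain many targets while $W^*$ contains none. We then have to dig a corridor just outside $W$. We show that this can be done between targets that have no start nearby. The tool is a removal rule that uses paths with bends.

\begin{lemma}\label{lem:cap}
Let $F$ be removable and let $U$ be an open subset of an open half-plane $H$. If every point of $\partial U\cap H$ is accessible for $S\setminus F$, then $F\cup(S\cap U)$ is removable.
\end{lemma}

\begin{proof}
After $F$, remove the remaining starts of $U$ by decreasing depth in $H$. Each such start $p$ follows the inner normal of $H$, either forever or until it first meets $\partial U$, at an accessible point. Suppose that another remaining start $q$ is at distance less than $1$ from a point $x$ of this path. Since $|p-q|\ge1$, the start $q$ is strictly deeper in $H$ than $p$. The segment $xq$ lies in $H$ and contains no free point, so it avoids $\partial U$. Hence $q\in U$, and $q$ should have been removed before $p$.
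\end{proof}

\begin{lemma}\label{lem:hull}
Let $A$ be a non-empty set of targets at distance at least $3$ from $S$, and let $K=\conv A$. Let $v$ be a unit vector and $F$ be a removable set that contains all the starts of $C(p+v,v)$ for every $p\in K$. Then there is a stage $(F',T\cap K)$ such that $F\subseteq F'$ and every start of $F'\setminus F$ is within distance $5$ of $K$.
\end{lemma}

\begin{proof}
Let $v$ point upwards and let $a\in A$. A start at distance less than $1$ from the upward ray of $a$ is higher than $a$ by more than $\sqrt8>1+\sqrt3$. So it lies in $C(a+v,v)$ and belongs to $F$. Hence this ray is accessible for $S\setminus F$, and so is every point within distance $2$ of $a$.

Let $K^+$ be the set of points on or above $K$. Its boundary consists of the lower edges of $K$ and of two upward rays from points of $A$. (If $K^+$ is a single ray, we count it once for each side.) To each of these pieces, with an endpoint $a$ and outer unit normal $\nu$, we associate an open subset $U$ of the half-plane $H=\{x:(x-a)\cdot\nu<2\}$.
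\begin{itemize}
\item For a lower edge $aa'$, the set $U$ is the union of the open rectangle between $aa'$ and its translate by $2\nu$, the open segment $aa'$, and the open vertical half-strip above $aa'$.
\item For a ray, $U$ is the open half-strip between the ray and its translate by $2\nu$.
\end{itemize}
In both cases, $\partial U\cap H$ is covered by upward rays and segments of length $2$ that begin at points of $A$. By Lemma~\ref{lem:cap}, adding to $F$ the starts of all these sets $U$ gives a removable set $F'$.

Let $q\in S\setminus F$ be at distance less than $2$ from $K^+$. It is not on the upward ray of a point of $A$, and its nearest point in $K^+$ is not in $A$. So $q$ lies in one of the sets $U$. Thus $S\setminus F'$ is at distance at least $2$ from $K$. As $K$ is connected and contains an accessible point, $(F',T\cap K)$ is a stage.

Finally, let $q\in F'\setminus F$. If $q$ lies in a rectangle, it is within distance $2$ of $K$. If it lies on or above a lower edge, its height above this edge is less than $1$, as otherwise $q\in F$. If it lies in the half-strip along the ray from $a$, its height above $a$ is less than $1+2\sqrt3$ for the same reason, and so $|q-a|<5$.
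\end{proof}

\subsection{Bounding the number of moves}

We can now treat arbitrary packings. When $h$ is close to $\frac12$, the strip of~\eqref{eq:strip} contains so few starts that Lemma~\ref{lem:hull} applies to more than half of the targets. Only one direction is known to be thin, so the last half-plane of the chain need not contain the starts removed earlier. We control this loss by choosing the better side of the strip.

\general*

\begin{proof}
Put $\sigma=\frac1{105}$ and $h=52\sigma$, so that $1-2h=\sigma$. By Lemma~\ref{lem:thin}, some direction is $m$-thin with $m=O(n^{3/4})$. By Lemma~\ref{lem:sweep} and symmetry, we may assume that $T$ is $h$-concentrated in this direction. Let $\Sigma$ be the corresponding strip. By~\eqref{eq:strip},
\begin{equation}\label{eq:core}
s(\Sigma)+\bigl(n-t(\Sigma)\bigr)<\sigma n.
\end{equation}
We construct a chain of cost at most $hn+3m$, which proves the theorem by Lemma~\ref{lem:chain}.

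Let $A$ be the set of targets that have depth at least $6$ in $\Sigma$ and are at distance at least $3$ from $S$. At most $6m$ targets of $\Sigma$ fail the first condition. A target that fails only the second one is within distance $3$ of a start of $\Sigma$. By comparing areas, each start is within distance $3$ of at most $49$ targets. So~\eqref{eq:core} gives
\[|A|\ge n-49\sigma n-6m=56\sigma n-6m,\]
and we may assume that $n$ is large enough for this to be positive. When Lemma~\ref{lem:hull} is applied to a subset of $A$, all the starts that it adds lie in $\Sigma$.

\begin{claim}\label{cl:half}
Using one or two steps of cost at most $hn+m$, we can go from $(\emptyset,\emptyset)$ to a stage $(F,Y)$ such that
\[Y\subseteq\conv A,\qquad|Y|\ge|A|/2,\qquad|F\setminus\Sigma|\le54\sigma n.\]
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:frame} to $A$. For even $j$, let $M_j$ be the smallest closed half-plane that contains $H_j$ and at least half of $A$. By minimality and Lemma~\ref{lem:frame}(iii), both closed sides of the line $\partial M_j$ contain at least half of $A$. We distinguish two cases.

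\smallskip\noindent\textbf{Case 1:} a closed side $M$ of some line $\partial M_j$ satisfies $s(\inte M)\le51\sigma n$.\\
Apply Lemma~\ref{lem:hull} to the targets $A\cap M$, the inner normal of $M$ and the removable set $S\cap\inte M$. The resulting stage $(F,Y)$ has the required properties. We reach it in one step of cost $|F|\le51\sigma n+s(\Sigma)\le hn$.

\smallskip\noindent\textbf{Case 2:} there is no such side.\\
Then $s(M_j)<54\sigma n$ for $j=0,2,4$. By Corollary~\ref{cor:count}(iii), one of $E_0^+$, $E_0^-$, $R_2$ and $R_4$ has size at most $\frac14(105+54)\sigma n<40\sigma n$. Call it $E$, let $j$ be its index, and let $W$ be the corresponding wedge $W_0^+$, $W_0^-$, $V_2$ or $V_4$. For every $p\in W$, the cone $C(p+v_j,v_j)$ lies in $W$ and at depth at least $1$ in $H_j$, so its starts belong to $E$. We can therefore apply Lemma~\ref{lem:hull} to $A\cap W$, $v_j$ and $E$. Together with Lemma~\ref{lem:frame}(i) and (ii), this gives a stage $(F_1,Y_1)$ with
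\[F_1\subseteq M_j\cup\Sigma,\qquad|F_1|\le41\sigma n,\qquad|Y_1|\ge|A|/6\ge9\sigma n-m.\]

Next, apply Lemma~\ref{lem:hull} to $A\cap M_j$, $v_j$ and the removable set $F_1\cup(S\cap\inte M_j)$. We get a stage $(F,Y)$ with $F_1\subseteq F\subseteq M_j\cup\Sigma$, and it has the required properties. Moreover $Y_1\subseteq Y$, since $W\subseteq M_j$. The two steps have costs at most $41\sigma n$ and $55\sigma n-9\sigma n+m$.
\end{proof}

Let $(F,Y)$ be given by Claim~\ref{cl:half}. Let $G_1$ and $G_2$ be the two closed half-planes that contain $\Sigma$ and share a boundary line with it. They cover the plane and intersect in $\Sigma$, so
\[|F\cup(S\cap G_1)|+|F\cup(S\cap G_2)|=n+s(\Sigma)+|F\setminus\Sigma|\le160\sigma n.\]
Hence one of them, say $G$, satisfies $|F\cup(S\cap G)|\le80\sigma n$. By Observation~\ref{obs:wedge}, the pair $(F\cup(S\cap G),T\cap G^*)$ is a stage, and $Y\subseteq\conv A\subseteq G^*$. The step from $(F,Y)$ to this stage has cost at most
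\[80\sigma n-|A|/2\le80\sigma n-28\sigma n+3m=hn+3m.\]
By~\eqref{eq:core}, the last step, to $(S,T)$, has cost $n-t(G^*)\le\sigma n+2m$. So $d(S,T)\le(1+h)n+3m=\frac{157}{105}n+O(n^{3/4})$.
\end{proof}

\end{document}
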